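# AntiFactor and Generalized Domination Revisited

Claude

*Autonomous unpublished manuscript*

## Abstract

AntiFactor asks for a spanning subgraph in which every vertex avoids its own list of forbidden degrees. If each list has at most $x$ entries, the problem can be solved in time $(x+1)^{O(\mathrm{tw})}n^{O(1)}$, however large the entries are, and the SETH excludes every base below $x+1$. The known algorithm computes representative sets by Gaussian elimination, so its base is at least the square of the lower bound. The optimal base is also unknown for $(\sigma,\rho)$-Dominating Set with cofinite $\sigma$ and $\rho$. We determine both bases as functions of the number of forbidden values.

1. We solve AntiFactor in randomized time $(x+1)^{\mathrm{tw}}n^{O(1)}$. Under the pw-SETH this base is optimal for every $x\ge2$. The case $x=1$ is in P.

2. If $\sigma$ and $\rho$ omit $x$ and $y$ integers, we solve $(\sigma,\rho)$-Dominating Set in randomized time $(x+y+2)^{\mathrm{tw}}n^{O(1)}$. For all $x\ge2$ and $y\ge3$ we exhibit a fixed pair $(\sigma,\rho)$ for which this base is optimal.

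3. On graphs of maximum degree $\Delta$, we count general factors and solve List Coloring in time $(\lfloor\Delta/2\rfloor+1)^{\mathrm{tw}}n^{O(1)}$, the latter with randomization. For coloring, this base was known only for pathwidth.

All algorithms come from one theorem, which extends a modular-counting idea of Lampis and Vasilakis from integer moduli to polynomial moduli. We also obtain faster deterministic algorithms, and polynomial-space algorithms for tree-depth.

## 1 Introduction

General Factor is a classical generalization of Perfect Matching. Given a graph $G=(V,E)$ and a set of allowed degrees for each vertex, we seek $S\subseteq E$ such that every vertex has an allowed degree in $(V,S)$. In AntiFactor$_x$ each vertex $v$ instead lists a set $X_v$ of at most $x$ *forbidden* degrees. The problem is in P for $x=1$, by a theorem of Cornuéjols [3], and NP-complete for $x\ge2$.

Its counterpart for vertex sets is $(\sigma,\rho)$-Dominating Set [19]. Here we select vertices so that the number of selected neighbors lies in $\sigma$ at every selected vertex, and in $\rho$ at every other vertex. When $\sigma$ and $\rho$ are cofinite, the constraints again consist of a few forbidden counts.

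The obvious algorithm on a tree decomposition keeps a counter for each vertex of the bag. The counter must run past the largest forbidden value $M$, which gives time $(M+2)^{\mathrm{tw}}n^{O(1)}$ for AntiFactor. Marx, Sankar, and Schepper [14] proved that this is optimal for counting solutions. They also showed that deciding existence is easier: representative sets give time $(x+1)^{O(\mathrm{tw})}n^{O(1)}$, independently of $M$. The hidden constant is at least the matrix multiplication exponent $\omega\ge2$, whereas their SETH lower bound only excludes bases below $x+1$. Focke et al. [7] found the optimal base for counting $(\sigma,\rho)$-sets for all finite or cofinite $\sigma,\rho$. For the decision problem with cofinite sets they gave a representative-set algorithm with the same kind of loss in the exponent.

**Main Results.** These works leave two questions open.

1. What is the optimal base for AntiFactor$_x$ parameterized by treewidth?
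2. What is the optimal base for deciding $(\sigma,\rho)$-Dominating Set, in terms of the numbers $x$ and $y$ of integers missing from $\sigma$ and $\rho$?

We show that the answers are $x+1$ and $x+y+2$ (Theorems 6, 7 and 12). The algorithms are randomized with one-sided error, and they also decide whether there is a solution of a prescribed size. The first lower bound holds for every $x\ge2$. The second holds for all $x\ge2$ and $y\ge3$, with

$$\sigma=\mathbb N\setminus\{1,\dots,x\},\qquad \rho=\mathbb N\setminus\{0,2,\dots,2y-2\}.$$

For this pair, counting requires base $x+2y+2$ [7], so we also obtain the exact difference between deciding and counting. Optimality here is in terms of $x$ and $y$. Particular sets may well allow smaller bases.

Our starting point is the algorithm of Lampis and Vasilakis [12] for Capacitated Vertex Cover on graphs of odd maximum degree. At certain vertices they *mark* some incident edges and store the number of marks only modulo a small integer. A residue conflates two situations, but one global score, shared by all vertices, tells them apart at the end. This saves one state per vertex.

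We show that marks can save almost all states once they carry signed weights. Give degree $i$ at vertex $v$ the weight $\prod_{j\in X_v}(i-j)$, which vanishes exactly on the forbidden degrees. This weight is a linear combination of $\binom i0,\dots,\binom ix$, and $\binom ik$ counts the ways to mark $k$ of the $i$ chosen edges. So $v$ may ignore its degree and count at most $x$ marks. We count them modulo $x+1$, which makes joins cheap, and a global budget discards every term in which some counter has wrapped around. Theorem 3 carries this out for any weight function satisfying a short linear recurrence.

**Further Results.** The same theorem has three more consequences.

1. Without randomization, we solve AntiFactor$_x$ with base $2x+1$ and cofinite domination with base $2x+2y+2$. For AntiFactor this is already below $(x+1)^2$.

2. On graphs of maximum degree $\Delta$, general factors can be counted deterministically with base $\lfloor\Delta/2\rfloor+1$, for arbitrary lists (Theorem 10). This is optimal even for the decision problem. The same base suffices for List Coloring (Theorem 11). Jansen and Nederlof [10] obtained this base for Coloring parameterized by pathwidth, and proved it optimal under the SETH for odd $\Delta\ge5$. Our result extends their algorithm to treewidth.

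3. Every algorithm has a polynomial-space version with the same base when treewidth is replaced by tree-depth.

**Related Work.** Tight bounds for General Factor with finite lists are in [13], and for domination with residue classes in [8]. Groenland et al. [9] study the general problem of finding optimal representative sets quickly.

Besides [12], several of our ingredients have earlier sources. Cyclic convolution combined with a check on the total count was used by Cygan and Pilipczuk [6], and by van Rooij [21] for join nodes. Shirazi and Verstraëte [17] used the polynomial $\prod_{j\in X_v}(i-j)$ to prove that factors exist. Perturbing a decomposition and then interpolating is the border-rank method of Bini [2]. Our passage from counters to spins is a holographic transformation in the sense of Valiant [20], and Lemma 8 is a form of Sylvester's theorem on binary forms [18]. Random weights that prevent cancellation are familiar from Cut&Count [5], and the use of the graph polynomial for coloring follows [1, 10]. Our lower bounds start from a monotone CSP of Lampis [11] and pass values through single vertices, as in [12, 14].

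## 2 Preliminaries

Graphs are simple, with $n$ vertices and $m$ edges. We let $0\in\mathbb N$, write $[a,b]=\{a,\dots,b\}$, set $0^0=1$, and use $O^*$ to hide polynomial factors. We always assume $X_v\subseteq[0,\deg v]$, so that $x\le n$. A *$(\sigma,\rho)$-set* is a solution of $(\sigma,\rho)$-Dominating Set.

**Treewidth and pathwidth.** We use the standard definitions [4]. Whenever a running time mentions $\mathrm{tw}$ or $\mathrm{pw}$, a decomposition of that width is part of the input. We may assume that it is nice, with empty root and leaf bags, and that every edge is introduced exactly once.

**Spin systems.** A *spin system* on $G$ over a field $\mathbb F$ has a finite state set $Q_v$ and a function $g_v\colon Q_v\to\mathbb F$ for each vertex. It also has a function $h_{uv}\colon Q_u\times Q_v\to\mathbb F$ for each edge. Its *value* is

$$\sum_{s\in\prod_vQ_v}\ \prod_{v\in V}g_v(s_v)\prod_{uv\in E}h_{uv}(s_u,s_v).$$

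**Proposition 1.** *If $|Q_v|\le r$ for all $v$, the value can be computed with $r^{\mathrm{tw}}(nr)^{O(1)}$ field operations. Given an elimination forest of height $\mathrm{td}$, it can be computed with $r^{\mathrm{td}}(nr)^{O(1)}$ operations in polynomial space.*

*Proof.* For each node, keep a table indexed by the states of its bag, with the single entry $1$ at a leaf. Introducing a vertex copies entries. Introducing $uv$ multiplies them by $h_{uv}$. Forgetting $v$ multiplies by $g_v$ and sums over $Q_v$. A join multiplies the two tables entry by entry.

On an elimination forest, recurse from the roots. Try all states of the current vertex, and multiply its weight, the weights of its edges to ancestors, and the values returned by its children. ∎

All our algorithms evaluate polynomially many spin systems on $G$. We state them for treewidth only, and the tree-depth versions follow from the second bound.

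**Algebraic tools.** A nonzero polynomial of total degree $d$ over $\mathbb F_q$ vanishes at a uniformly random point with probability at most $d/q$ (the Schwartz–Zippel lemma [16]). We also use that the first $K$ primes larger than $N$ are bounded by $(K+N)^{O(1)}$. Hence an integer of polynomial bit length can be recovered from its residues modulo polynomially many primes of polynomial size, all above any given polynomial threshold.

**pw-SETH.** This hypothesis [11] says that for no $\varepsilon>0$ can 3-SAT be solved in time $O^*((2-\varepsilon)^{\mathrm{pw}})$, where $\mathrm{pw}$ is the width of a given path decomposition of the primal graph. It is implied by the SETH. Our reductions are deterministic, so the randomized form of the hypothesis excludes randomized algorithms as well.

## 3 Modular Counters

We first explain the idea for AntiFactor and then prove the general statement.

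**Marks and a budget.** Let $k=x+1$. Represent a counter with value $i$ by the monomial $z^i$, so that counts add when monomials are multiplied. Write $z=1+\mu$, where $\mu$ stands for a marked edge. The coefficient of $\mu^j$ in $z^i$ is $\binom ij$. To evaluate a polynomial of degree at most $x$ in $i$, we therefore only need $z^i$ modulo $\mu^k$.

Multiplication modulo $\mu^k$ does not split into $k$ independent products, which is what a join in Proposition 1 needs. Multiplication modulo $\mu^k-t^k$ does split, provided that $t\ne0$ and the field has $k$ distinct $k$-th roots of unity. This modulus counts marks modulo $k$ and charges $t^k$ for every wraparound. The variable $t$ is common to all vertices and acts as the global budget. The constant term of the final answer collects the terms with no wraparound.

**Polynomial moduli.** The argument only uses that the modulus has distinct roots for most values of $t$. This suggests the following setting.

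**Definition 2.** A *counter system* on $G$ over $\mathbb F$ consists of:

- a finite set $L_v$ of labels for each vertex $v$;
- a function $f_{v,\ell}\colon[0,\deg v]\to\mathbb F$ for each $\ell\in L_v$;
- weights $w_{uv}(\ell,a,\ell',b)\in\mathbb F$ for each edge $uv$, where $\ell\in L_u$, $\ell'\in L_v$ and $a,b\in\{0,1\}$.

A *configuration* gives each vertex $v$ a label $\ell_v$, and gives each edge $e$ a bit $b_{v,e}$ at each endpoint $v$. The *count* of $v$ is $n_v=\sum_{e\ni v}b_{v,e}$. The *value* of the system is

$$Z=\sum_{\text{configurations}}\ \prod_{v\in V}f_{v,\ell_v}(n_v)\prod_{e=uv\in E}w_{uv}(\ell_u,b_{u,e},\ell_v,b_{v,e}).$$

When every vertex has one label, we omit labels from the notation. A monic polynomial $p(z)=\sum_{j=0}^kp_jz^j$ *annihilates* $f\colon[0,d]\to\mathbb F$ if $\sum_jp_jf(i+j)=0$ for all $i\in[0,d-k]$. Two examples will be used repeatedly. The polynomial $z^k$ annihilates every function supported on $[0,k-1]$. The polynomial $(z-1)^k$ annihilates every polynomial function of degree less than $k$, because the $k$-th finite difference of such a function is zero.

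**Theorem 3.** *Consider a counter system over a field $\mathbb F$ with $|\mathbb F|>2m+nr^2$. Suppose that for each $v$ and $\ell\in L_v$ we are given $k_{v,\ell}$ elements $\alpha_j\in\mathbb F$, not necessarily distinct, such that $\prod_j(z-\alpha_j)$ annihilates $f_{v,\ell}$. If $\sum_{\ell\in L_v}k_{v,\ell}\le r$ for every $v$, then $Z$ can be computed with $r^{\mathrm{tw}}(nr)^{O(1)}$ field operations.*

*Proof.* If $k_{v,\ell}=0$, then $f_{v,\ell}$ is identically zero and we delete the label. If this leaves some vertex without labels, then $Z=0$. Fix distinct elements $c_1,\dots,c_r\in\mathbb F$.

**Adding the budget.** Consider one function $f=f_{v,\ell}$, and let $d=\deg v$ and $k=k_{v,\ell}$. Define

$$p_t(z)=\prod_{j=1}^k(z-\alpha_j-c_jt),$$

which is monic in $z$ with coefficients in $\mathbb F[t]$. Let $\Lambda$ be the $\mathbb F[t]$-linear map on polynomials of degree less than $k$ in $z$ given by $\Lambda(z^i)=f(i)$. If $d<i<k$, we read $f(i)$ as $0$. Set

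$$f^t(i)=\Lambda(z^i\bmod p_t)\in\mathbb F[t].$$

**Claim 4.** *For $i\in[0,d]$, we have $f^0(i)=f(i)$, and $f^t(i)$ has degree at most $i$ in $t$.*

*Proof.* The functions $f^0$ and $f$ agree for $i<k$. The polynomial $p_0$ annihilates $f$ by assumption, and it annihilates $f^0$ because $z^ip_0\bmod p_0=0$. As $p_0$ is monic, the two functions agree on $[0,d]$ by induction.

The polynomial $p_t$ has total degree $k$ in $z$ and $t$. Thus a division step, which replaces $z^k$ by $z^k-p_t$, does not increase the total degree. The remainder of $z^i$ therefore has total degree at most $i$. ◁

Let $Z(t)$ be the value of the system in which every $f_{v,\ell}$ is replaced by $f^t_{v,\ell}$. By Claim 4, $Z(0)=Z$, and $Z(t)$ is a polynomial of degree at most $\sum_v\deg v=2m$.

**From counters to spins.** Call $\tau\in\mathbb F$ *good* if, for every $v$ and $\ell$, the elements $\gamma_{v,\ell,j}=\alpha_j+c_j\tau$ with $j\in[1,k_{v,\ell}]$ are distinct.

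**Claim 5.** *If $\tau$ is good, we can construct with $(nr)^{O(1)}$ operations a spin system on $G$ of value $Z(\tau)$ with at most $r$ states per vertex.*

*Proof.* Fix $v,\ell$ and drop them from the notation. Let $P_1,\dots,P_k$ be the Lagrange basis polynomials for the points $\gamma_1,\dots,\gamma_k$. The remainder $z^i\bmod p_\tau$ has degree less than $k$ and takes the value $\gamma_j^i$ at $\gamma_j$. Hence it equals $\sum_j\gamma_j^iP_j$, and

$$f^\tau(i)=\sum_{j=1}^k\beta_j\gamma_j^i,\qquad\text{where }\beta_j=\Lambda(P_j).$$

Substitute these expressions into $Z(\tau)$ and expand, choosing an index $j_v$ at every vertex. We have $\gamma^{n_v}=\prod_{e\ni v}\gamma^{b_{v,e}}$. So, once all pairs $(\ell_v,j_v)$ are fixed, the sum over the bits factors over the edges. Thus $Z(\tau)$ is the value of the spin system whose states at $v$ are the pairs $(\ell,j)$, with

$$g_v(\ell,j)=\beta_{v,\ell,j},\qquad h_{uv}\bigl((\ell,j),(\ell',j')\bigr)=\sum_{a,b\in\{0,1\}}w_{uv}(\ell,a,\ell',b)\,\gamma_{u,\ell,j}^a\,\gamma_{v,\ell',j'}^b.$$

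Vertex $v$ has $\sum_\ell k_{v,\ell}\le r$ states. ◁

**Running time.** Since the $c_j$ are distinct, each equation $\alpha_j+c_j\tau=\alpha_{j'}+c_{j'}\tau$ with $j\ne j'$ has exactly one solution. Hence at most $nr^2$ elements are not good, and we find $2m+1$ good ones among any $2m+nr^2+1$ elements of $\mathbb F$. We evaluate $Z(\tau)$ at these points using Claim 5 and Proposition 1. We then interpolate and return $Z(0)$. ∎

## 4 Number of Forbidden Values

Theorem 3 computes a weighted sum over solutions. For a decision problem we are free to choose the weights, as long as exactly the forbidden counts have weight zero. This freedom is what makes deciding easier than counting.

**Theorem 6.** *Given an instance of AntiFactor$_x$ and an integer $s$, we can decide whether there is a solution with exactly $s$ edges*

- *in time $(x+1)^{\mathrm{tw}}n^{O(1)}$, with no false positives and false negatives with probability at most $1/4$;*
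- *in time $(2x+1)^{\mathrm{tw}}n^{O(1)}$ deterministically.*

*The polynomial factors do not depend on $x$.*

*Proof.* **Construction.** Choose a prime $q>4m+n(x+1)^2$ of polynomial size and work over $\mathbb F_q$. Each vertex has one label, with

$$f_v(i)=\prod_{j\in X_v}(i-j).$$

Since $q>n$, a value $f_v(i)$ with $i\in[0,\deg v]$ is zero exactly when $i\in X_v$. For each edge $e$ take a variable $\eta_e$, and let $\lambda$ be one more variable. Set $w_e(0,0)=1$, $w_e(1,1)=\lambda\eta_e$, and $w_e(0,1)=w_e(1,0)=0$.

**Correctness.** Only configurations in which the two bits of every edge agree contribute to $Z$. These correspond to sets $S\subseteq E$, with $n_v=\deg_S(v)$. The coefficient of $\lambda^s$ in $Z$ is therefore

$$Z_s=\sum_{S\subseteq E,\ |S|=s}\ \prod_{v\in V}f_v(\deg_S(v))\prod_{e\in S}\eta_e.$$

Distinct sets give distinct monomials in $\eta$, and the coefficient of a set is nonzero exactly when it is a solution. Thus $Z_s$ is a nonzero polynomial if and only if there is a solution of size $s$. We choose the $\eta_e$ independently and uniformly from $\mathbb F_q$, and accept if $Z_s\ne0$. A yes-instance is rejected with probability at most $m/q\le1/4$.

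**Running time.** Every $f_v$ is annihilated by $(z-1)^{x+1}$. We apply Theorem 3 with $r=x+1$ for $m+1$ values of $\lambda$, and obtain $Z_s$ by interpolation.

**The deterministic algorithm.** Replace each $f_v$ by $f_v^2$, set all $\eta_e=1$, and regard $Z_s$ as an integer. Solutions contribute positive terms and all other sets contribute zero. So $Z_s>0$ exactly when there is a solution of size $s$. Moreover $Z_s\le2^mn^{2nx}$ has polynomial bit length. The functions $f_v^2$ are annihilated by $(z-1)^{2x+1}$. Hence Theorem 3 with $r=2x+1$ computes $Z_s$ modulo any prime above $2m+nr^2$, and polynomially many such primes determine it. ∎

If $X_v$ is a disjoint union of intervals of even length, then $f_v$ is already nonnegative on the integers. When all lists have this form, no squaring is needed and the deterministic algorithm also has base $x+1$.

For domination we can allow finite sets too. Following [7], let $\mathrm{cost}(T)=|\mathbb N\setminus T|$ if $T$ is cofinite, and $\mathrm{cost}(T)=\max T$ if $T$ is finite and nonempty.

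**Theorem 7.** *Let each of $\sigma,\rho$ be cofinite, or finite and nonempty. We can decide whether a graph has a $(\sigma,\rho)$-set of size $s$ in time*

$$O^*\bigl((\mathrm{cost}(\sigma)+\mathrm{cost}(\rho)+2)^{\mathrm{tw}}\bigr),$$

*with no false positives and false negatives with probability at most $1/4$. A deterministic algorithm achieves the same bound with the cost of each cofinite set doubled.*

*Proof.* Let $r=\mathrm{cost}(\sigma)+\mathrm{cost}(\rho)+2$, and work modulo a prime $q>2m+nr^2$ of polynomial size. For $T\in\{\sigma,\rho\}$ we define a function $\varphi_T$ on $[0,n-1]$ that is nonzero exactly on $T$.

- If $T$ is cofinite, let $\varphi_T(i)=\prod_{j\in[0,n-1]\setminus T}(i-j)$. It is annihilated by $(z-1)^{\mathrm{cost}(T)+1}$.
- If $T$ is finite, let $\varphi_T$ be its indicator function. It is annihilated by $z^{\mathrm{cost}(T)+1}$.

Each vertex has the labels $\mathsf{in}$ and $\mathsf{out}$, with $f_{v,\mathsf{in}}=\lambda\eta_v\varphi_\sigma$ and $f_{v,\mathsf{out}}=\varphi_\rho$. Let $w_{uv}(\ell,a,\ell',b)=1$ if $a$ indicates whether $\ell'=\mathsf{in}$ and $b$ indicates whether $\ell=\mathsf{in}$. All other edge weights are $0$.

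For each labeling exactly one choice of bits has nonzero edge weights, and in it $n_v$ is the number of neighbors of $v$ labeled $\mathsf{in}$. Thus the coefficient of $\lambda^s$ in $Z$ is a polynomial in $\eta$ whose monomials are exactly the products $\prod_{v\in S}\eta_v$ over the $(\sigma,\rho)$-sets $S$ of size $s$. We evaluate it at a random point using Theorem 3 and interpolation in $\lambda$. The error probability is at most $n/q\le1/4$.

For the deterministic version, square $\varphi_T$ for each cofinite $T$, set all $\eta_v=1$, and compute the resulting nonnegative integer as in Theorem 6. ∎

## 5 Maximum Degree

We now allow arbitrary lists and bound the degree instead. Fix $\Delta\ge3$ and let $r=\lfloor\Delta/2\rfloor+1$. For pathwidth, this many states suffice because a counter can change its meaning after half of the incident edges have been seen [10, 12]. A tree decomposition provides no such order on the edges. We use instead that every function on $[0,d]$ nearly satisfies a recurrence of order about $d/2$.

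**Lemma 8.** *Let $f\colon[0,d]\to\mathbb F$ and $R=\lfloor d/2\rfloor+1$. With polynomially many field operations we can find a monic polynomial $p$ of degree $k\le R$ and functions $f',f''\colon[0,d]\to\mathbb F$ such that*

$$f(i)=f'(i)+f''(d-i)\qquad\text{for all }i\in[0,d],$$

*where $p$ annihilates $f'$ and $z^{R-k}$ annihilates $f''$.*

*Proof.* Consider the equations $\sum_{j=0}^Rp_jf(i+j)=0$ for $i\in[0,d-R]$. There are $\lceil d/2\rceil\le R$ equations in $R+1$ unknowns, so they have a nonzero solution. Scale it so that $p(z)=\sum_jp_jz^j$ is monic, and let $k$ be its degree.

Let $f'$ be the function that agrees with $f$ on $[0,k-1]$ and is annihilated by $p$. By the equations and induction, $f'=f$ on $[0,d-R+k]$. Hence $f''(j)=f(d-j)-f'(d-j)$ vanishes for all $j\ge R-k$. ∎

**Lemma 9.** *Let $q>2m+nr^2$ be a prime of polynomial size. A counter system over $\mathbb F_q$ with one label per vertex, on a graph of maximum degree at most $\Delta$, can be evaluated in time $O^*(r^{\mathrm{tw}})$.*

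*Proof.* Apply Lemma 8 to each $f_v$, and give $v$ two labels with the functions $f'_v$ and $f''_v$. In the edge weights, complement the bit at $v$ whenever $v$ has the second label. Under that label $v$ counts the original zeros, of which there are $\deg v-n_v$. Summing over the two labels thus restores $f_v(n_v)$, so the value is unchanged.

The two annihilating polynomials at $v$ have total degree at most $r$, and they split into linear factors over the extension of $\mathbb F_q$ of degree $r!$. Since $\Delta$ is fixed, this field has polynomial size. We can therefore construct it and find the roots by exhaustive search. Now apply Theorem 3. ∎

**Theorem 10.** *On graphs of maximum degree at most $\Delta$, the solutions of General Factor of any given size can be counted deterministically in time $O^*((\lfloor\Delta/2\rfloor+1)^{\mathrm{tw}})$.*

*Proof.* Let $f_v$ be the indicator function of the allowed degrees of $v$. Use the edge weights of Theorem 6 with all $\eta_e=1$. The coefficient of $\lambda^s$ is the number of solutions of size $s$, which is at most $2^m$. Lemma 9 and interpolation compute it modulo enough primes to determine it. ∎

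**Theorem 11.** *On graphs of maximum degree at most $\Delta$, List Coloring can be decided in time $O^*((\lfloor\Delta/2\rfloor+1)^{\mathrm{tw}})$, with no false positives and false negatives with probability at most $1/4$.*

*Proof.* Truncating each list $C_v$ to at most $\Delta+1$ colors does not change the answer, since a vertex with $\Delta+1$ colors can always be colored last. Choose a prime $q>\max\{2m+nr^2,(\Delta+1)n\}$ of polynomial size, and identify the colors with distinct elements of $\mathbb F_q$. Orient the edges arbitrarily, and consider

$$P=\sum_{c\in\prod_vC_v}\ \prod_{v\in V}\eta_{v,c_v}\prod_{(u,v)\in E}(c_u-c_v).$$

As a polynomial in $\eta$, this has degree at most $n$ and one monomial for each proper list coloring.

Expand the last product by choosing $c_u$ or $-c_v$ for every edge, and then sum over the color of each vertex separately. This shows that $P$ is the value of the counter system with

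$$f_v(i)=\sum_{c\in C_v}\eta_{v,c}\,c^i,\qquad w_{uv}(1,0)=1,\qquad w_{uv}(0,1)=-1,$$

and all other edge weights zero. We evaluate it at a random $\eta$ using Lemma 9 and accept if the result is nonzero. The error probability is at most $n/q\le1/4$. ∎

## 6 pw-SETH Lower Bounds

In this section we show that the bases of Theorem 10 and of our randomized algorithms for AntiFactor and domination cannot be lowered, even for pathwidth. Item (i) below is a pw-SETH version of the lower bound of [14]. The reduction that proves it also gives item (ii).

**Theorem 12.** *Assume the pw-SETH, and let $\varepsilon>0$.*

1. *(i) For $x\ge2$, AntiFactor$_x$ cannot be solved in time $O^*((x+1-\varepsilon)^{\mathrm{pw}})$.*
2. *(ii) For $\Delta\ge3$, General Factor on graphs of maximum degree at most $\Delta$ cannot be solved in time $O^*((\lfloor\Delta/2\rfloor+1-\varepsilon)^{\mathrm{pw}})$.*
3. *(iii) For $x\ge2$ and $y\ge3$, let $\sigma=\mathbb N\setminus[1,x]$ and $\rho=\mathbb N\setminus\{0,2,\dots,2y-2\}$. The existence of a $(\sigma,\rho)$-set cannot be decided in time $O^*((x+y+2-\varepsilon)^{\mathrm{pw}})$.*

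We reduce from the following promise problem.

**Proposition 13** ([11, proof of Corollary 18], in the form stated in [12]). *Fix $A\ge3$ and $\varepsilon>0$. The input consists of:*

- *a CSP instance $\psi$ over $[0,A-1]$ with constraints of arity at most $4$, whose variables are partitioned into $V_1$ and $V_2$;*
- *a path decomposition $(Y_1,\dots,Y_L)$ of its primal graph of width $p$, with $O(\log p)$ variables of $V_2$ in each bag;*
- *an injective map $\pi$ such that $Y_{\pi(c)}$ contains the variables of each constraint $c$.*

*A multi-assignment gives a value to every pair $(z,i)$ with $z\in Y_i$. Call it admissible if the values in bag $\pi(c)$ satisfy $c$ for every constraint $c$, the values of each variable are nondecreasing in $i$, and the values of each variable of $V_2$ are constant. It is promised that either $\psi$ is satisfiable or no admissible multi-assignment exists. Distinguishing these cases in time $(A-\varepsilon)^p|\psi|^{O(1)}$ would falsify the pw-SETH.*

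Order the constraints by $\pi$. A *link* is a triple $(z,c,c')$, where $c$ and $c'$ are consecutive among the constraints containing the variable $z$. A *choice* selects one satisfying tuple for each constraint. It is *valid* if on every link $(z,c,c')$ the values $a,a'$ of $z$ in the two tuples satisfy $a\le a'$ when $z\in V_1$, and $a=a'$ when $z\in V_2$.

We say that a graph is *built on $\psi$* if its vertices are partitioned into one *block* for each constraint and one *interface* for each link, with these properties:

- All parts have size $O(1)$.
- The interface of a link with $z\in V_1$ is a single vertex, called a *hub*.
- Every edge lies inside a part, or joins the interface of a link $(z,c,c')$ to the block of $c$ or $c'$.

**Lemma 14.** *Under the promise, $\psi$ is satisfiable if and only if it has a valid choice. For any graph built on $\psi$, we can construct in polynomial time a path decomposition of width $p+O(\log p)$.*

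*Proof.* A satisfying assignment gives a valid choice. Conversely, take a valid choice. In bag $i$, give $z$ its value in the last constraint $c$ containing $z$ with $\pi(c)\le i$. If there is no such constraint, use the first constraint containing $z$, or the value $0$ if $z$ occurs in none. This multi-assignment is admissible, so $\psi$ is satisfiable by the promise.

For the decomposition, create one bag for each constraint $c$, in order. It contains the block of $c$ and the interface of every link $(z,c_1,c_2)$ with $\pi(c_1)\le\pi(c)\le\pi(c_2)$. Every edge is covered, and every vertex occurs in consecutive bags. For each such link we have $z\in Y_{\pi(c)}$. A variable contributes at most one link, or two if it is among the at most four variables of $c$. Hence the bag has $p+O(\log p)$ vertices. ∎

Since $(A-\varepsilon)^{O(\log p)}=p^{O(1)}$, it suffices to construct instances built on $\psi$ that are solvable exactly when $\psi$ has a valid choice. For the blocks we use that every Boolean relation of constant arity is the projection of the solutions of a constant-size 3-CNF formula onto some of its variables. We call these variables *ports*.

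**Lemma 15.** *Items (i) and (ii) of Theorem 12 hold.*

*Proof.* **Formula gadget.** Given a 3-CNF formula, create a path for each variable. It has one vertex for each occurrence, and one more vertex if the variable is a port. The latter vertex receives a *port edge* leaving the gadget. Create a vertex for each clause and join it to the vertices of its occurrences. Subdivide each such edge once if the occurrence is negative.

A path vertex must select all of its edges or none. A subdivision vertex forbids degrees $0$ and $2$, and a clause vertex forbids degree $0$. Thus all edges incident with one path take the same value, subdivision vertices negate, and clause vertices check their clauses. The feasible selections of port edges are exactly the projections of satisfying assignments. Every vertex has degree at most $3$ and at most two forbidden degrees.

**Construction.** Let $x\ge2$ and $A=x+1$. The block of a constraint $c$ is a formula gadget with $x$ port edges for each link involving $c$. Its relation says that there is a tuple satisfying $c$ which the ports encode as follows. Let $a$ be the value of the link's variable $z$ in the tuple. If $z\in V_1$ and $c$ is the earlier constraint of the link, exactly the first $x-a$ port edges are selected. In all other cases, exactly the first $a$ are selected.

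If $z\in V_2$, the interface consists of $x$ vertices of degree $2$. Each receives one port edge from each block, in corresponding positions, and forbids degree $1$. This enforces $a=a'$.

If $z\in V_1$, the hub receives all $2x$ port edges and forbids the degrees $[0,x-1]$. Its degree in a solution is $x-a+a'$, so it enforces exactly $a\le a'$.

**Correctness.** The instance is built on $\psi$, and it is solvable exactly when there is a valid choice. Every vertex has at most $x$ forbidden degrees, which proves (i). The maximum degree is at most $2x$, so taking $x=\lfloor\Delta/2\rfloor$ proves (ii) for $\Delta\ge4$.

For $\Delta=3$, apply the formula gadget, without ports, to an entire 3-SAT instance. Assign each clause to a bag containing its variables, and order the vertices of each variable path accordingly. Sweep through the decomposition, keeping the latest path vertex of each variable in the current bag and adding the $O(1)$ new vertices of one clause at a time. This gives width $\mathrm{pw}+O(1)$, so a base below $2$ would contradict the pw-SETH directly. ∎

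**Lemma 16.** *Item (iii) of Theorem 12 holds.*

*Proof.* Here the *count* of a vertex is its number of selected neighbors. We have $0,x+1\in\sigma$ and $1,2\notin\sigma$. We also have $1,3\in\rho$ and $0,2,4\notin\rho$. Both sets contain every integer that is at least $K=x+2y$.

**Forcing gadget.** To *force* a vertex $u$, add a cycle $v_1v_2v_3v_4$ and the edges $uv_1$ and $uv_3$. We show that every solution selects $u,v_2,v_4$ and neither of $v_1,v_3$.

Suppose that $v_2$ is unselected. Its count must then be $1$, so by symmetry $v_1$ is selected and $v_3$ is not. Now $v_4$ has count $1$, so it is unselected. Hence $v_3$ needs $u$ to be selected. But then the selected vertex $v_1$ has count $1$, a contradiction.

Thus $v_2$ is selected, and so is $v_4$ by symmetry. Their counts are at most $2$ and so must be $0$, which means that $v_1$ and $v_3$ are unselected. These two vertices have count $2$ without $u$, so $u$ is selected. Conversely, this selection satisfies all four cycle vertices, and it contributes nothing to the count of $u$.

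**Free vertices and tests.** To give a vertex one *unit*, join it to one vertex of a new clique of $x+2$ forced vertices. The clique is satisfied regardless of the rest of the graph, and the count of the given vertex increases by one. A *free* vertex has $K$ units, so it is satisfied whether or not it is selected.

A *test with base $k\ge1$* is a vertex $w$ that has $k-1$ units and is adjacent to a new forced vertex. That forced vertex has count $1$ if $w$ is selected and $0$ otherwise, so $w$ must be unselected. The other neighbors of $w$ are its *inputs*. The count of $w$ is $k$ plus the number of selected inputs, and $w$ does not affect the counts of its inputs. We use three tests:

- With base $1$ and two inputs, the inputs must have the same status.
- With base $2$ and two inputs, exactly one input must be selected.
- With base $2y-2$, at least one input must be selected.

To realize a 3-CNF formula, create a free vertex for each literal. Apply the second test to each complementary pair and the third test to each clause. A port is represented by the vertex of its positive literal.

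**Construction.** Let $A=x+y+2$, and identify the alphabet, in order, with

$$(\mathsf{in},0),\dots,(\mathsf{in},x),(\mathsf{out},0),\dots,(\mathsf{out},y).$$

As before, the block of $c$ realizes the relation that its ports encode a tuple satisfying $c$.

For a link with $z\in V_2$, both blocks encode the value in unary on $A-1$ ports. The interface consists of equality tests on corresponding ports, together with their gadgets.

For a link with $z\in V_1$, each block has one *status port* and $K$ *counting ports*. The status port is selected exactly when the value has the form $(\mathsf{in},a)$. An equality test, placed in the block, has the status port and the hub as its inputs. The hub is adjacent to all counting ports of both blocks and has no further neighbors. The number of selected counting ports is as follows.

| Value | Earlier block | Later block |
|---|---|---|
| $(\mathsf{in},a)$ | $x+1-a$ | $a$ |
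| $(\mathsf{out},a)$ | $2(y-a)$ | $2a$ |

**Correctness.** The two equality tests force both values to have the status of the hub.

If the values are $(\mathsf{in},a)$ and $(\mathsf{in},a')$, the hub is selected and has count $x+1+a'-a\ge1$. This lies in $\sigma$ exactly when $a\le a'$.

If they are $(\mathsf{out},a)$ and $(\mathsf{out},a')$, the hub is unselected and has the even count $2(y+a'-a)$. This lies in $\rho$ exactly when $a\le a'$.

Thus every $(\sigma,\rho)$-set yields a valid choice, and every satisfying assignment of $\psi$ yields a $(\sigma,\rho)$-set. The graph is built on $\psi$, so Lemma 14 and Proposition 13 complete the proof. ∎

Lemmas 15 and 16 together prove Theorem 12.

## 7 Conclusion

We determined the optimal treewidth base for AntiFactor and for cofinite generalized domination as a function of the number of forbidden values. In both cases, modular counters with a global budget replace representative sets and remove their overhead.

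Three questions remain. First, our optimal algorithms are randomized. Can the deterministic base $2x+1$ be lowered to $x+1$? Second, we have not determined the base for every individual forbidden set, a question that appears related to the asymptotic matrix parameters of [9]. Finally, would a refutation of the pw-SETH give a faster algorithm for AntiFactor$_x$, as it does for Capacitated Vertex Cover [12]?
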